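# Joins in the weak order by one reflection: a short proof of the Hohlweg–Labbé criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hohlweg and Labbé proved that a subset $X$ of a finitely generated Coxeter group has a join in the weak order if and only if $X$ is finite and the convex hull of its normalized inversions misses the convex hull of the limit roots. The inversions of the join are then the roots in the cone spanned by the inversions of $X$. Their proof rests on Dyer's closure formula for joins, the classification of finite biclosed sets, and the separation theorem for convex sets. We replace all three by one sign computation with a single reflection. The same argument reproves Dyer's formula. It also shows that the join exists whenever the 2-closure of the inversions of $X$ is finite, which answers a question of Dyer and a question of Hohlweg and Labbé.

## 1. The theorem

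We work in the full generality of [HL]. Let $(W,S)$ be a Coxeter system with $S$ finite and length function $\ell$. The *weak order* is defined by $u\le w$ if some reduced word for $u$ is a prefix of a reduced word for $w$. A set $X\subseteq W$ is *bounded* if it has an upper bound. Its least upper bound, if there is one, is its *join* $\bigvee X$.

**Roots.** Fix any geometric representation of $(W,S)$. This consists of a finite-dimensional real vector space $V$, a symmetric bilinear form $B$, and simple roots $\Delta=\{\alpha_s:s\in S\}$ such that:

- no nontrivial nonnegative combination of $\Delta$ is zero;
- $B(\alpha_s,\alpha_s)=1$;
- for $s\neq t$, $B(\alpha_s,\alpha_t)=-\cos(\pi/m)$ if $st$ has finite order $m$, and $B(\alpha_s,\alpha_t)\le -1$ otherwise.

The generator $s$ acts by the $B$-reflection in $\alpha_s$. The set $\Delta$ need not be linearly independent, and $W$ need not be irreducible.

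The root system is $\Phi=W\Delta$. A root $\beta=u\alpha_s$ has $B(\beta,\beta)=1$, and its reflection $s_\beta=usu^{-1}$ acts by $s_\beta z=z-2B(\beta,z)\beta$. Write $\operatorname{cone}(A)$ for the set of nonnegative combinations of $A$, and put $\operatorname{cone}_\Phi(A)=\operatorname{cone}(A)\cap\Phi$.

The positive roots are $\Phi^+=\operatorname{cone}_\Phi(\Delta)$, and $\Phi=\Phi^+\sqcup-\Phi^+$. We write $\beta>0$ or $\beta<0$ accordingly. The *inversion sets* of $w\in W$ and of $X\subseteq W$ are

$$N(w)=\{\beta\in\Phi^+: w^{-1}\beta<0\},\qquad N(X)=\bigcup_{x\in X}N(x).$$

A set $A\subseteq\Phi^+$ is *closed* if $\operatorname{cone}_\Phi(\{\beta,\gamma\})\subseteq A$ for all $\beta,\gamma\in A$. The *2-closure* $\overline A$ is the smallest closed set containing $A$.

**Limit roots.** Fix an affine hyperplane $V_1$ transverse to $\Phi^+$. This means $V_1=\{h=1\}$ for a linear form $h$ that is positive on $\Phi^+$. For $\beta\in\Phi^+$ put $\widehat\beta=\beta/h(\beta)$. Let $\widehat\Phi$ and $\widehat N(X)$ be the images of $\Phi^+$ and $N(X)$ under this map. The set $E$ of *limit roots* is the set of accumulation points of $\widehat\Phi$.

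Sets $P,Q\subseteq V_1$ are *strictly separated by a hyperplane* if $f<a$ on $P$ and $f>a$ on $Q$ for some linear form $f$ and some real number $a$.

**Theorem 1.** *For $X\subseteq W$ the following are equivalent.*

- **(i)** *$\bigvee X$ exists.*
- **(ii)** *$X$ is bounded.*
- **(iii)** *$X$ is finite and $\operatorname{conv}(\widehat N(X))\cap\operatorname{conv}(E)=\varnothing$.*
- **(iv)** *$X$ is finite, and $\operatorname{conv}(\widehat N(X))$ and $\operatorname{conv}(E)$ are strictly separated by a hyperplane.*
- **(v)** *$\operatorname{cone}_\Phi(N(X))$ is finite.*
- **(vi)** *$\overline{N(X)}$ is finite.*

*In this case*

$$N\Big(\bigvee X\Big)=\overline{N(X)}=\operatorname{cone}_\Phi(N(X)).$$

The equivalence of (i)–(iv), together with the cone formula, is the main theorem of Hohlweg and Labbé [HL, Theorem 3.2].

## 2. Previous work and what is new

**Known results.** The equivalence of (i) and (ii) is Björner's theorem that the weak order is a complete meet-semilattice [Bj]. For finite $W$, the cone formula is due to Björner, Edelman and Ziegler [BEZ, Theorem 5.5]. For bounded $X$ in any Coxeter group, both formulas are due to Dyer [D, Theorem 1.5 and Proposition 11.6].

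The proof in [HL], which is the simplest earlier proof of their full theorem that I know, uses four results:

1. Dyer's theorem that a bounded set $X$ has a join with inversion set $\overline{N(X)}$.
2. The classification of finite biclosed sets: a finite closed set with closed complement in $\Phi^+$ is an inversion set [D, Lemma 4.1].
3. The equivalence of biclosedness, biconvexity and separability for finite sets [HL, Proposition 2.11].
4. The Hahn–Banach separation theorem for compact convex sets.

Recent work on these joins still takes Dyer's theorem as an input. Lim [L] applies it directly. Gao, Peng and Xu [GPX, Proposition 3.1] extend it by a short extremal argument to any subset of an inversion set whose complement in $\Phi^+$ is closed. Their argument uses [D, Lemma 1.7 and Theorem 1.8], and the latter is itself deduced from [D, Theorem 1.5].

Dyer asked whether (vi) implies (i) [D, Remarks in §1.5]; this is also [HL, Question 1]. Hohlweg and Labbé asked whether (v) implies (i) [HL, Question 2], and noted that it does in rank at most 3. In affine type, positive answers follow from the work of Barkley and Speyer [BS]. To my knowledge, neither question had been answered in general.

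**What is new.**

- **The proof.** It uses none of the results 1–4, nor Björner's theorem. It needs no analysis of dihedral subgroups and no property of $E$ beyond its definition. One choice of a longest element gives both the existence of the join and the two formulas.
- **Conditions (v) and (vi).** These answer the two questions above. They also shorten the proof. Because the join is built from below, we never have to produce an upper bound from (iii), which is the purpose of results 2 and 4 in that direction.

The two short topological steps, (ii)⇒(iv) and (iii)⇒(v), use the same hyperplane and the same compactness idea as [HL]. The new ingredient is the direct proof of Lemma 2 below. When $N(w)\cup\{\beta\}$ is known to lie in an inversion set, that lemma can be read off from [D, Theorem 1.8(a)], which Dyer derives from his join formula. We argue in the opposite direction and assume no bound.

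## 3. The proof

We use three textbook facts about inversion sets. They are proved in the appendix for the representations considered here.

- **(F1)** If $w=s_1\cdots s_k$ is reduced, then $N(w)$ consists of the $k$ distinct roots $\beta_i=s_1\cdots s_{i-1}\alpha_{s_i}$.
- **(F2)** $u\le w$ if and only if $N(u)\subseteq N(w)$.
- **(F3)** If $\beta\in\Phi^+\setminus N(w)$, then $\ell(s_\beta w)>\ell(w)$.

By definition, a root that is a nonnegative combination of positive roots is positive, and likewise for negative roots.

**Lemma 2.** *Let $A\subseteq\Phi^+$ be a closed set containing $N(w)$ and $N(y)$, where $w,y\in W$. If $N(y)\setminus N(w)=\{\beta\}$, then $N(s_\beta w)\subseteq A$.*

*Proof.* Suppose that $\delta\in N(s_\beta w)\setminus A$. Put

$$\gamma=s_\beta\delta=\delta-c\beta,\qquad c=2B(\beta,\delta).$$

Since $\delta$ lies in neither $N(w)$ nor $N(y)$, and $\beta\in N(y)\setminus N(w)$, we have

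$$w^{-1}\delta>0,\qquad w^{-1}\beta>0,\qquad y^{-1}\delta>0,\qquad y^{-1}\beta<0.$$

The condition $\delta\in N(s_\beta w)$ gives $w^{-1}\gamma<0$. The first two inequalities therefore force $c>0$. The last two then give $y^{-1}\gamma>0$.

If $\gamma>0$, then $\gamma\in N(w)\subseteq A$, so $\delta=\gamma+c\beta\in A$ because $A$ is closed.

If $\gamma<0$, then $-\gamma\in N(y)\setminus N(w)=\{\beta\}$, so $\delta=s_\beta(-\beta)=\beta\in A$.

Both cases contradict $\delta\notin A$. ∎

*Proof of Theorem 1.* We prove

$$\text{(i)}\Rightarrow\text{(ii)}\Rightarrow\text{(iv)}\Rightarrow\text{(iii)}\Rightarrow\text{(v)}\Rightarrow\text{(vi)}\Rightarrow\text{(i)}.$$

The implications (i)⇒(ii) and (iv)⇒(iii) are trivial. The set $\operatorname{cone}_\Phi(N(X))$ is closed and so contains $\overline{N(X)}$, which gives (v)⇒(vi). Three implications remain.

**(ii)⇒(iv).** Let $v$ be an upper bound of $X$. The elements of $X$ have length at most $\ell(v)$, so $X$ is finite.

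Put $f=h\circ v^{-1}$. For $\beta\in\Phi^+$, we have $f(\widehat\beta)<0$ exactly when $\beta\in N(v)$. The open set $\{f<0\}$ thus contains only finitely many points of $\widehat\Phi$, and hence no point of $E$. So $f\ge0$ on $\operatorname{conv}(E)$.

Since $N(X)$ lies in the finite set $N(v)$, there is $\varepsilon>0$ such that $f<-\varepsilon$ on $\widehat N(X)$, and hence on its convex hull. The hyperplane $\{f=-\varepsilon\}$ strictly separates the two convex hulls.

**(iii)⇒(v).** Since $X$ is finite, $P=\operatorname{conv}(\widehat N(X))$ is compact. It contains $\widehat\beta$ for every $\beta\in\operatorname{cone}_\Phi(N(X))$. Distinct positive roots have distinct normalizations, because $B(\beta,\beta)=1$ for every root. If $\operatorname{cone}_\Phi(N(X))$ were infinite, these normalizations would therefore accumulate at a point of $P\cap E$, contrary to (iii).

**(vi)⇒(i), and the formulas.** Let $A=\overline{N(X)}$. Choose $w$ of maximal length subject to $N(w)\subseteq A$. This is possible because the identity qualifies, and $\ell(w)\le|A|$ for every such $w$ by (F1).

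We claim that $w$ is an upper bound of $X$. If not, then by (F2) some $x\in X$ has $N(x)\not\subseteq N(w)$. Take a reduced word $x=s_1\cdots s_k$, and let $\beta=\beta_i$ be the first root in (F1) that is not in $N(w)$. The prefix $y=s_1\cdots s_i$ satisfies

$$N(y)\subseteq A,\qquad N(y)\setminus N(w)=\{\beta\}.$$

Lemma 2 gives $N(s_\beta w)\subseteq A$, and (F3) gives $\ell(s_\beta w)>\ell(w)$. This contradicts the choice of $w$ and proves the claim.

Now let $v$ be any upper bound of $X$. Then $v^{-1}$ sends every root of $N(X)$ to a negative root, so it does the same to every root in their cone. Hence

$$N(w)\subseteq\overline{N(X)}\subseteq\operatorname{cone}_\Phi(N(X))\subseteq N(v).$$

By (F2), $w\le v$. Therefore $w=\bigvee X$. Taking $v=w$ turns all three inclusions into equalities. ∎

## 4. By-products

The step (iii)⇒(v) used only $P\cap E=\varnothing$. So $\operatorname{conv}(E)$ may be replaced by $E$ in condition (iii).

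The proof also computes the join. Hohlweg and Labbé remarked that they knew no combinatorial rule producing $\bigvee X$ [HL, §2.4]. For finite Coxeter groups, Lim [L] has since given a recursion on parabolic subgroups, extending algorithms of Markowsky in type $A$ and of Biagioli and Perrone in type $B$. The following rule works for infinite groups as well.

**Corollary 3.** *Start with $w=e$. As long as some $x\in X$ satisfies $x\not\le w$, do the following.*

1. *Choose such an $x$ and a reduced word for it. Let $us$, with last letter $s\in S$, be the shortest prefix of this word with $us\not\le w$.*
2. *Write $w=uv$, and replace $w$ by $usv$.*

*Whatever choices are made, the procedure stops if and only if $\bigvee X$ exists. In that case it stops at $w=\bigvee X$, after exactly $\ell(\bigvee X)$ steps.*

*Proof.* Consider one step and put $\beta=u\alpha_s$. Since $u\le w$ and $us\not\le w$, facts (F1) and (F2) give $N(us)\setminus N(w)=\{\beta\}$. Also $usv=s_\beta w$. By Lemma 2, the inclusion $N(w)\subseteq\overline{N(X)}$ is preserved at every step. By (F3),

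$$\ell(w)<\ell(usv)\le\ell(u)+1+\ell(v)=\ell(w)+1,$$

so every step raises the length by exactly one.

If the join exists, then $\overline{N(X)}$ is finite, so the procedure stops. Conversely, if it stops, then $w$ is an upper bound of $X$. The join then exists by Theorem 1, and $N(w)\subseteq\overline{N(X)}=N(\bigvee X)$ forces $w=\bigvee X$. ∎

For example, take type $\widetilde C_2$, with generators $a,b,c$ and relations $(ab)^4=(bc)^4=(ac)^2=e$. For $X=\{a,cb\}$, one run is

$$e\ \to\ c\ \to\ cb\ \to\ acb=cab\ \to\ cbab\ \to\ acbab=c(ab)^2.$$

This is the join found geometrically in [HL, Example 3.3].

## Appendix. Proofs of (F1)–(F3)

These arguments are standard. They use only $\ell(ws)=\ell(w)\pm1$ and the basic theorem on geometric representations, which also underlies the decomposition $\Phi=\Phi^+\sqcup-\Phi^+$:

**(T)** *For $w\in W$ and $s\in S$, the root $w\alpha_s$ is positive if $\ell(ws)>\ell(w)$, and negative if $\ell(ws)<\ell(w)$.*

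See [Hu, Theorem 5.4] for the classical representation and [BD, §3] for the general one.

**Proof of (F1).** We first check that $s\in S$ changes the sign of no root other than $\pm\alpha_s$. Suppose $\gamma>0$ and $s\gamma<0$. Expand $\gamma$ and $-s\gamma$ as nonnegative combinations of $\Delta$. Their sum is a multiple of $\alpha_s$, so adding the expansions gives

$$\sum_{t\ne s}a_t\alpha_t=d\,\alpha_s,\qquad a_t\ge0,\quad d\in\mathbb R.$$

Applying $B(\alpha_s,\cdot)$ gives $d\le0$. No nontrivial nonnegative combination of $\Delta$ is zero, so every $a_t$ vanishes. Thus $\gamma$ is a positive multiple of $\alpha_s$, and $\gamma=\alpha_s$.

It follows that $w^{-1}\gamma$ and $(ws)^{-1}\gamma$ have the same sign for every root $\gamma\ne\pm w\alpha_s$. If $\ell(ws)>\ell(w)$, then $w\alpha_s>0$ by (T), and so

$$N(ws)=N(w)\sqcup\{w\alpha_s\}.$$

Induction on the length gives (F1).

**Proof of (F2).** If $u\le w$, then $N(u)\subseteq N(w)$ by (F1). For the converse we use induction on $\ell(u)$, the case $u=e$ being clear.

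Write $u=u's$ with $s\in S$ and $\ell(u')=\ell(u)-1$. Then $N(u')\subseteq N(w)$, so by induction $w=u'v$ with $\ell(w)=\ell(u')+\ell(v)$. The root $u'\alpha_s$ lies in $N(u)\subseteq N(w)$, which gives $v^{-1}\alpha_s<0$. By (T), $v$ has a reduced word beginning with $s$. Hence $u\le w$.

**Proof of (F3).** Put $y=s_\beta w$. Then $y^{-1}\beta=-w^{-1}\beta<0$, so $\beta\in N(y)$. Take a reduced word $y=s_1\cdots s_k$. By (F1), $\beta=s_1\cdots s_{i-1}\alpha_{s_i}$ for some $i$. Therefore

$$w=s_\beta y=s_1\cdots s_{i-1}s_{i+1}\cdots s_k,$$

and $\ell(w)<k=\ell(s_\beta w)$. ∎

## References

Results in [D] and [HL] are numbered as in their arXiv versions.

[BS] G. T. Barkley and D. E Speyer, *Affine extended weak order is a lattice*, arXiv:2311.05737.

[Bj] A. Björner, *Orderings of Coxeter groups*, in Combinatorics and Algebra (Boulder, 1983), Contemp. Math. 34, Amer. Math. Soc., 1984, 175–195.

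[BEZ] A. Björner, P. H. Edelman and G. M. Ziegler, *Hyperplane arrangements with a lattice of regions*, Discrete Comput. Geom. 5 (1990), 263–288.

[BD] C. Bonnafé and M. J. Dyer, *Semidirect product decomposition of Coxeter groups*, Comm. Algebra 38 (2010), 1549–1574.

[D] M. Dyer, *On the weak order of Coxeter groups*, Canad. J. Math. 71 (2019), 299–336; arXiv:1108.5557.

[GPX] Y. Gao, Y. Peng and H. Xu, *Bounded joins of biclosed sets*, arXiv:2609.27253.

[HL] C. Hohlweg and J.-P. Labbé, *On inversion sets and the weak order in Coxeter groups*, European J. Combin. 55 (2016), 1–19; arXiv:1502.06926.

[Hu] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[L] M. Y. Lim, *On inversion sets of joins in weak Bruhat order*, arXiv:2609.25395.
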